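\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\vir}{\mathrm{vir}}

\title[Tropical curves and Fano threefolds]{Toric degenerations and tropical counts of curves of all genera in Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

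\begin{document}

\begin{abstract}
We express Gromov-Witten invariants of a Fano threefold, in every genus, through a degeneration to a toric Fano variety with canonical singularities. No small resolution is required. For compound Du Val singularities, the invariants with point conditions are counts of tropical curves whose unbounded edges carry binomial weights. This covers cubic threefolds and quartic double solids. We also show that such counts can fail for worse singularities, for curve conditions, and in every dimension greater than three.
\end{abstract}

\maketitle

\section{Introduction}
Tropical curves compute numbers of curves in toric varieties relative to the toric boundary \cite{M,NS,MaR}. In dimension three, Parker \cite{P} found a tropical formula in all genera, and obtained from it the absolute invariants of toric threefolds satisfying a convexity condition. See \cite{MR2,K} for the algebraic side of this theory. Nishinou \cite{N} proposed to reach non-toric Fano manifolds $X$ by degeneration. His main theorem asserts that, if $X$ degenerates to a toric Fano variety $X_0$ with a small resolution, then genus zero invariants of $X$, with incidence conditions transverse to the toric strata, equal counts of curves in $X_0$, and these equal counts of tropical curves.

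In this paper we remove, for threefolds, both the restriction on the genus and the small resolution. Let $P$ be the polytope spanned by the ray generators of $X_0$. If $X_0$ has canonical singularities, the descendant invariants of $X$ with incidence conditions from the smooth locus of $X_0$ are sums of products of logarithmic invariants of a toric pair and certain weights (Theorem \ref{thm:general}). At lattice points on the edges of $P$ the weights are binomial coefficients. The remaining weights come from interior lattice points of facets, and we do not evaluate them in general. If there are no such points, as happens for compound Du Val singularities, the formula is explicit (Theorem \ref{thm:cdv}), and for point conditions it is a count of tropical curves in $\bR^3$ (Theorem \ref{thm:tropical}).

One would like this last formula for all toric degenerations, all transverse incidence conditions and all dimensions. Each of the three extensions is false (Subsection \ref{subsec:counter}). The last two fail even when there is a small resolution. So \cite[Theorems 3.24 and 3.26]{N} do not hold in the generality stated there. (We refer throughout to the version of January 2010.)

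Let us mention related results. If a threefold $X_0$ has only nodes, Li and Ruan \cite{LR} compare $X$ with a small resolution in all genera. Disk potentials and one-point invariants of genus zero are studied in \cite{NNU,G2,GM,T}. Binomial weights are familiar from mirror Laurent polynomials \cite{CCGGK}, and for surfaces from \cite{AB}. Recursive reconstruction of invariants from normal crossing degenerations is developed in \cite{MR3}. Our tropical multiplicities are a reformulation of Parker's, and our main tool is the logarithmic degeneration formula \cite{ACGS,R,MR1}.

The paper is arranged as follows. In Section 2 we construct a semistable model of the degeneration which has a toric component. In Section 3 we show that the other components, about which we know very little, enter only through weights, and we determine the weights on the edges by deforming one test curve. The last section contains examples and counterexamples.

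\section{Toric degeneration}
\begin{df}
A \emph{toric Fano degeneration} of a complex Fano manifold $X$ is a flat projective family $\fX\to B$ over a smooth pointed curve $(B,0)$ such that $-K_{\fX}$ is $\bQ$-Cartier and relatively ample, $X_0$ is a normal toric variety, and the other fibers are smooth, one of them being $X$.
\end{df}
Let $t$ be a local parameter at $0$. We shrink $B$ and make finite base changes freely, and we identify $X$ topologically with $X_t$ for small $t\neq 0$. Except in Subsection \ref{subsec:counter}, $X$ has dimension three.

Let $T=N\otimes\bC^*$ be the torus of $X_0$ and let $P\subset N_{\bR}$ be the convex hull of the primitive ray generators. Let $\theta$ be the function which is linear on each cone and equal to $1$ on $\partial P$.

\medskip\noindent
{\bf Assumption 1.} We have $\theta(v)\ge 1$ for all $v\in N\setminus\{0\}$. In other words, $X_0$ has canonical singularities.

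\medskip\noindent
{\bf Assumption 2.} Assumption 1 holds, and no facet of $P$ has a lattice point in its relative interior.

\medskip
Assumption 1 is always in force. It holds for every Gorenstein $X_0$, and in that case Assumption 2 says that the singularities are compound Du Val. If $X_0$ has a small toric resolution, the only nonzero lattice points of $P$ are the vertices, so Assumption 2 holds.

\begin{df}
An \emph{edge point} is a lattice point on a closed edge of $P$. If $v_0,\dots,v_k$ are the consecutive lattice points of an edge, we put
\[
m(v_j)=\binom kj .
\]
For a finite family $\Delta$ of edge points, $m(\Delta)=\prod_{v\in\Delta}m(v)$. We write $\Aut\Delta$ for the group permuting equal members of $\Delta$.
\end{df}
By Assumption 1, the affine chart of the cone over this edge is
\begin{equation}\label{eq:chart}
\{xy=z^k\}\times\bC^*,
\end{equation}
and $x,y,z$ have orders $j,k-j,1$ at $v_j$.

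Fix a nonempty $T$-invariant open subset $U$ of the smooth locus of $X_0$. The cases of interest are $U=T$ and the whole smooth locus. Take a toric resolution $\pi\colon Y\to X_0$ which is the blow-up of an ideal with zero set $X_0\setminus U$. Then $D=Y\setminus U$ is a union of toric divisors. We call a family \emph{semistable} if its total space is smooth and its central fiber is a reduced simple normal crossing divisor.

\begin{lem}\label{lem:model}
After a base change, and for a suitable choice of $Y$, there are a semistable family $\fY\to B$ and a projective morphism $\rho\colon\fY\to\fX$ with the following properties.
\begin{enumerate}
\item $\rho$ is an isomorphism over $\fX\setminus X_0$ and near $U$.
\item The closure of $U$ in $\fY$ is $Y$, and it meets the other components of the central fiber exactly along $D$.
\end{enumerate}
\end{lem}
\begin{proof}
We first treat the trivial family. Blow up $Y\times\bA^1$ successively along the components of $D$, placed in the strict transform of $Y\times 0$. The result $\cW_1$ is semistable and has property (2). It is the blow-up of $X_0\times\bA^1$ in an ideal $J$ which is trivial on $U\times\bA^1$. The strict transform of $D\times\bA^1$ misses $Y$, so near $Y$ the pull-back of $J$ contains some $t^M$. Hence the blow-up $\cW$ of $J+(t^M)$ agrees with $\cW_1$ near $Y$.

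Embed $\fX$ in $\bP^r\times B$. Let $\mathcal P$ be the blow-up of $\bP^r\times\bA^1$ along the subscheme of $X_0\times\bA^1$ defined by $J+(t^M)$. Then $\cW$ is the closure of $X_0\times(\bA^1\setminus 0)$ in $\mathcal P$. Cover $\mathcal P$ by finitely many affine charts. In each of them, the ideal $I$ of $\cW$ is the $t$-saturation of the ideal generated by local equations $f_i$ of $X_0$. Choose $b$ with $t^bI\subset(f_i)$ in all charts.

Make a base change of $\fX$ of ramification order $b+2$, and pull $\mathcal P$ and $\cW$ back by the new parameter $t\colon B\to\bA^1$. Now $\fX$ has equations $f_i+t^{b+2}g_i$. Let $\cW'$ be the closure of $\fX\setminus X_0$ in $\mathcal P$. It satisfies (1), so it contains $U$ and hence $Y$. If $h\in I$ and $t^bh=\sum a_if_i$, then $h+t^2\sum a_ig_i$ vanishes on $\cW'$. Thus, as schemes,
\[
\cW'\cap\{t^2=0\}\subset\cW\cap\{t^2=0\}.
\]
At a point of $Y$, choose coordinates $x_0,\dots,x_3$ on $\cW$ with $Y=\{x_0=0\}$ and $t=x_0\cdots x_p$, and extend them to $\mathcal P$. By the inclusion, they generate the maximal ideal of the fourfold $\cW'$, and $x_0\cdots x_p\equiv t \pmod{t^2}$ on $\cW'$. So $\cW'$ is semistable near $Y$ and satisfies (2).

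Finally, take a log resolution which does not change $\cW'$ near $Y$ or over $t\ne0$, and apply semistable reduction \cite{KKMS}. The second step consists of a base change, normalization and a projective toroidal modification. It replaces $(Y,D)$ by another toric pair of the same kind.
\end{proof}

We fix such a model. By construction there is a $\rho$-ample divisor supported on the central fiber.

\section{Computing Gromov-Witten invariants of Fano threefolds}

\subsection{Tropical curves}
The following counting rule is a form of the one in \cite[Section 2]{P}.

A \emph{star} is a labelled family $S$ of at least three vectors of $N$, not all zero, with sum zero. A \emph{tropical curve} of type $S$ is a connected metric graph with a balanced map $h$ to $N_{\bR}$, affine with integral slope on each edge, whose unbounded edges have the slopes $S$. An unbounded edge of slope $0$ is a marked point. Vertices have valence at least three. Each bounded edge $E$ has a nonzero slope $v_E$, whose divisibility is the weight $w_E$. The genus is arbitrary.

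Put $N_v=N/(N\cap\bR v)$ and $L_S=\prod_{v\in S}N_v$. The positions of the unbounded edges give a point $\ev(h)\in L_S\otimes\bR$. For a tuple $\bS=(S_1,\dots,S_r)$ we put $L_{\bS}=\prod L_{S_i}$, and a curve of type $\bS$ is a tuple of curves. Translations give a map $N^r\to L_{\bS}$.

A \emph{constraint} is a saturated sublattice $A\subset L_{\bS}$ of corank $\sum|S_i|$. For a curve $h$ of type $\bS$, let $\bS_h$ be the tuple of the stars of all its vertices. Then $L_{\bS_h}=L_{\bS}\times\prod_E N_{v_E}^2$, and $A$ gives the constraint
\[
A_h=A\times\prod_E(\text{diagonal of }N_{v_E}^2).
\]

\begin{df}\label{df:F}
The series $F(\bS,A)\in\bQ[[u]]$ is defined by two rules.

(a) If every $S_i$ has three members, then
\[
F(\bS,A)=[L_{\bS}:A+\operatorname{im}N^r]\;\prod_i\frac{2\sin(n_iu/2)}{n_i}.
\]
Here $n_i$ is the divisibility of the wedge product of two members of $S_i$. The $i$-th factor is $u$ if $n_i=0$, and an infinite index is read as $0$.

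(b) Otherwise, choose a general $x\in L_{\bS}\otimes\bQ$ and put
\[
F(\bS,A)=\sum_h\frac{\prod_E w_E}{|\Aut h|}\,F(\bS_h,A_h).
\]
The sum is over the curves $h$ of type $\bS$ which satisfy $\ev(h)\in x+A_{\bR}$ and have no deformation of the same combinatorial type satisfying this condition.
\end{df}
In (b) we have $\sum|S_i|>3r$, so $h$ has more than $r$ vertices. Thus each use of (b) increases $r$. The number $\sum(|S_i|-2)$ is at least $r$, it increases by twice the first Betti number of $h$, and it bounds from below the order in $u$ of all resulting terms. There are finitely many combinatorial types of each genus \cite[Proposition 2.1]{NS}. So each coefficient of $F$ is found in finitely many steps. Proposition \ref{prop:trop} shows that it does not depend on the choices.

\subsection{Incidence conditions}
\subsubsection{Incidence conditions for tropical curves}
Let $\Delta$ be a family of $2l$ nonzero vectors with sum zero. Let $S$ consist of $\Delta$ and $l$ zeros, and let $A=\prod_{v\in\Delta}N_v\times 0$. We define
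\[
N_{trop}(\Delta)=u^{-l}F(S,A).
\]
This is a weighted count of tropical curves of degree $\Delta$ through $l$ general points of $\bR^3$. The coefficient of $u^{2l-2}$ counts rational curves as in \cite{NS}, with labelled unbounded edges.

\subsubsection{Incidence conditions for curves in $X$ and $Y$}
Let $l\ge1$, and take classes $\alpha_i\in H_c^{2a_i}(U,\bQ)$ and integers $n_i\geq0$ for $1\le i\le l$. For instance, $\alpha_i$ may be the class of a point or of a compact curve in $U$. The family is differentiably trivial near a compact subset of $U$. So $\alpha_i$ extends to a class on $\fY$, over a small disk, which vanishes on the components of the central fiber other than $Y$. In particular it gives a class on $X$. Write $\tau=\prod_i\psi_i^{n_i}\ev_i^*\alpha_i$.

For $0\ne\beta\in H_2(X_0,\bZ)$ put
\[
\langle\tau\rangle^X_\beta=\sum_{g\ge0}u^{2g}\sum_{\beta'\mapsto\beta}\int_{[\overline M_{g,l}(X,\beta')]^{\vir}}\tau ,
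\]
where $\beta'\mapsto\beta$ refers to the specialization map $H_2(X,\bZ)\to H_2(X_0,\bZ)$. This map is injective if $b_2(X)=1$, and also if $X_0$ has only nodes.

Let $\Delta=(v_1,\dots,v_e)$ be nonzero lattice vectors in the cone complex of $(Y,D)$. Consider connected stable logarithmic maps \cite{GS} to $(Y,D)$ of class $\gamma$, with contact orders $\Delta$ and $l$ further marked points. We have $K_Y+D=\pi^*K_{X_0}+\sum_{D_w\subset D}\theta(w)D_w$. So in every genus the virtual dimension is
\begin{equation}\label{eq:vdim}
-K_{X_0}\cdot\pi_*\gamma-\sum_{v\in\Delta}(\theta(v)-1)+l .
\end{equation}
Let $\langle\tau\mid\Delta\rangle^Y_\beta$ be the sum of the integrals of $u^{2g}\tau$ over these virtual classes, for all $g$ and all $\gamma$ with $\pi_*\gamma=\beta$.

Every lattice point $v\in\partial P$ spans a ray of $Y$. Indeed, it is a sum of generators of a cone of $Y$, and $\theta$ is linear on that cone. Let $D_v$ be the corresponding divisor and $D_v^\circ$ its open orbit. We put
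\[
\cV=\{v\in\partial P\cap N\mid D_v\subset D\}.
\]

\subsection{Preliminaries on the degeneration formula}
Consider a projective semistable family, possibly with a horizontal normal crossing boundary. A \emph{rigid curve} $\Gamma$ is a tropical curve in the dual complex, with genera, curve classes and marked points attached to its vertices, which has no deformation of the same type. None of its bounded edges is contracted.

After base change and subdivision, $\Gamma$ lies in the $1$-skeleton. A vertex $V$ then gives a component of the central fiber and a space $M_V$ of logarithmic maps to it. A bounded edge $E$ gives a double divisor $D_E$ and a weight $w_E$. Let $\Ev_V$ be a sufficiently fine smooth projective logarithmic modification of $\prod_{E\ni V}D_E$, and modify $M_V$ so that it maps to $\Ev_V$. Let $\delta\subset\prod_V\Ev_V$ be the closure of the diagonal of the open strata.

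\begin{thm}[{\cite{ACGS}, \cite[Section 6]{R}, \cite[Section 8]{MR1}}]\label{thm:deg}
In the space of stable maps to the central fiber, the virtual class of the general fiber specializes to
\[
\sum_\Gamma\frac{\prod_Ew_E}{|\Aut\Gamma|}\;\mathrm{gl}_*\Bigl(\delta^!\prod_V[M_V]^{\vir}\Bigr).
\]
Here $\Gamma$ runs over the rigid curves with the given total genus, markings and class in the total space, $\delta^!$ is refined intersection with $\delta$, and $\mathrm{gl}$ glues the underlying maps.
\end{thm}
This comes from an identity of virtual classes of logarithmic maps, which is compatible with logarithmic modifications of the target and of the moduli spaces \cite{AW,R}. In particular, the marked points may be included among the factors of $\Ev_V$, and one may integrate classes from a modification of their evaluation space.

We first use it to derive Parker's formula for algebraic virtual classes, since \cite{P} works with exploded manifolds. Similar arguments appear in \cite{MR2}.

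For a star $S$, consider genus $g$ maps with contact orders $S$ to a toric threefold relative to its full boundary. Push the virtual class forward to a sufficiently fine toric compactification of $L_S\otimes\bC^*$. The result is compatible with pull-back to finer compactifications \cite{MR1}. By \cite{FS} it is a tropical fan cycle $Z_g(S)$ of dimension $|S|$ in $L_S\otimes\bR$.

\begin{prop}\label{prop:trop}
We have
\[
F(\bS,A)=\sum_{g_1,\dots,g_r}u^{\sum(2g_i-2+|S_i|)}\deg\Bigl(A_{\bR}\cdot\prod_iZ_{g_i}(S_i)\Bigr).
\]
\end{prop}
\begin{proof}
Write $F'(\bS,A)$ for the right hand side. We check the two rules for $F'$, using two properties of $Z_g(S)$.

First, $Z_g(S)$ is invariant under translation by $N_{\bR}$. Indeed, for $\xi\in N$, multiplication by $t^\xi$ is a toric birational automorphism of the trivial family over $\bA^1$, and it preserves the virtual class by \cite{AW}. Second, the support of $Z_g(S)$ consists of points $\ev(h)$. If the members of $S$ are all nonzero and parallel, every $h$ lies in a line. The support then has dimension at most two, so $Z_g(S)=0$.

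For any other star with three members, $N\to L_S$ is injective and $Z_0(S)$ is the push-forward of $N_{\bR}$. By invariance, $Z_g(S)$ is a multiple of $Z_0(S)$. If $S$ spans a plane, we may take the target to be a toric surface times $\bP^1$. The virtual class is then that of the surface times $(-1)^g\lambda_g$, and Bousseau's evaluation of the trivalent vertex \cite{B} gives
\[
\sum_gu^{2g+1}Z_g(S)=\frac{2\sin(nu/2)}{n}\,Z_0(S),
\]
with $n$ as in Definition \ref{df:F}. If $S=(v,-v,0)$, there are two trivial directions, and $Z_g(S)=0$ for $g>0$ because $\lambda_g^2=0$. This proves (a).

For (b), rescale so that $x$ is integral. The series $F'$ is obtained by intersecting the product of the virtual classes with the closure of any coset of $T_A=A\otimes\bC^*$. We use the coset $t^xT_A$. Degenerate the targets and the evaluation space torically, so that $x+A_{\bR}$ is a subcomplex of the polyhedral decomposition of $L_{\bS}\otimes\bR$. The closure of $t^xT_A$ meets only the components given by vertices in $x+A_{\bR}$. It meets each of them transversally, in the closure of a coset of $T_A$. By Theorem \ref{thm:deg}, $F'(\bS,A)$ is a sum of terms
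\[
\frac{\prod_Ew_E}{|\Aut h|}F'(\bS_h,A_h),\qquad \ev(h)\in x+A_{\bR}.
\]
Here we have erased the bivalent vertices. Such a vertex, on an edge of weight $w$, gives $1/w$ times the diagonal in genus zero, and gives $0$ in higher genus since $\lambda_g^2=0$.

The sum contains all curves in (b), together with curves which are rigid only because of the decomposition. A curve of the second kind has a deformation which moves its vertices by vectors $\xi_V$, not all zero. The image of $(\xi_V)$ in $L_{\bS_h}\otimes\bR$ lies in $(A_h)_{\bR}$. If this image is nonzero, both cycles in $F'(\bS_h,A_h)$ are invariant under a common line, and their intersection number vanishes. If it is zero, the slopes at some vertex are all nonzero and parallel, and the cycle of that vertex vanishes. This proves (b).
\end{proof}

\subsection{Curves contracted to the boundary of $X_0$}
We return to the family $\fY$. Let $o$ be the vertex of the dual complex given by $Y$. By Lemma \ref{lem:model}, a neighborhood of $o$ is modelled on the cone complex of $(Y,D)$. A vertex of a rigid curve is called \emph{inner} if it lies at $o$. Removing the inner vertices cuts the curve into connected pieces, and rigidity is a condition on each piece separately.

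Let $v_1,\dots,v_q\in\cV$. A \emph{cap} of type $(v_1,\dots,v_q)$ is such a rigid piece $\kappa$, with $q$ labelled edges issuing from $o$ with slopes $v_i$, all of whose curve classes are contracted by $\rho$. Put $Q=\prod_iD_{v_i}^\circ$, and let $\delta_\kappa\subset Q\times\prod_{V\in\kappa}\Ev_V$ be the closure of the diagonal. The Chow groups of the torus $Q$ are generated by $[Q]$. So the proper push-forward to $Q$ of
\[
\delta_\kappa^!\Bigl([Q]\times\prod_{V\in\kappa}[M_V]^{\vir}\Bigr)
\]
is $n_\kappa[Q]$ for some $n_\kappa\in\bQ$. We define
\[
c(v_1,\dots,v_q)=\sum_\kappa\frac{\prod_Ew_E}{|\Aut\kappa|}\,n_\kappa\,u^{2g(\kappa)},
\]
where $g(\kappa)$ is the total genus. By balancing, the $v_i$ determine the degree on $\kappa$ of any divisor supported on the central fiber. One such divisor is $\rho$-ample, so the sum is finite in each genus.

\begin{lem}\label{lem:cap}
If $q\geq2$, then $c(v_1,\dots,v_q)=0$ unless all $v_i$ lie in the relative interior of the same facet of $P$.
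\end{lem}
\begin{proof}
A curve counted by a cap is connected, so $\rho$ maps it to a point. The class on $Q$ is therefore supported on the locus $\pi(y_1)=\dots=\pi(y_q)$. Now $\pi$ maps $D_v^\circ$ onto the orbit of the smallest cone containing $v$. So this locus is a proper closed subset of $Q$, unless all these orbits are the same fixed point.
\end{proof}

A \emph{diagram} for $(\beta,\tau)$ is a connected bipartite graph $G$, with inner vertices $V$ and outer vertices $W$, and with the following data. Each edge is labelled by an element of $\cV$. The marked points are distributed among the inner vertices, so that $\tau=\prod\tau_V$. Each inner vertex has a class $\beta_V$, and $\sum\beta_V=\beta$. We write $\Delta_V$ and $\Delta_W$ for the families of labels at $V$ and $W$.

\begin{prop}\label{prop:diagram}
We have
\begin{equation}\label{eq:diagram}
\langle\tau\rangle^X_\beta=\sum_G\frac{u^{2b_1(G)}}{|\Aut G|}\prod_V\langle\tau_V\mid\Delta_V\rangle^Y_{\beta_V}\prod_Wc(\Delta_W).
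\end{equation}
\end{prop}
\begin{proof}
Put $d=-K_{X_0}\cdot\beta$. Both sides vanish unless $\sum(n_i+a_i-1)=d$, so we assume this. Integrate $\tau$ against Theorem \ref{thm:deg}, and let $\Gamma$ be a rigid curve with nonzero contribution. By the choice of the $\alpha_i$, all marked points lie on inner vertices.

For an inner vertex $V$, let $d_V$ be its degree with respect to $-K_{X_0}$. Let $z_V\in H_*(\Ev_V,\bQ)$ be the push-forward of $\tau_V\cap[M_V]^{\vir}$. The contribution of $\Gamma$ is linear in $z_V$, so $z_V\ne0$. By \eqref{eq:vdim}, the complex dimension of $z_V$ is
\[
d_V-\sum_{v\in\Delta_V}(\theta(v)-1)-\sum_{i\in V}(n_i+a_i-1)\geq0 .
\]
The sum of these numbers over the inner vertices is
\[
\Bigl(\sum_Vd_V-d\Bigr)-\sum_V\sum_{v\in\Delta_V}(\theta(v)-1).
\]
But $\sum d_V\le d$ since $-K_{X_0}$ is ample, and $\theta(v)\geq1$ by Assumption 1. So all these inequalities are equalities. This means that the classes of the other vertices are contracted by $\rho$, that all slopes at inner vertices belong to $\cV$, and that each $z_V$ has dimension zero. Hence the pieces of $\Gamma$ are caps. Their edges at $o$ have weight one, since elements of $\cV$ are primitive.

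We may represent $z_V$ by a point of the open stratum $\prod_{v\in\Delta_V}D_v^\circ$, with multiplicity $\int_{[M_V]^{\vir}}\tau_V$. Over these open strata, $\delta$ is the product of the $\delta_\kappa$. So the intersection number attached to $\Gamma$ is
\[
\prod_{V\text{ inner}}\int_{[M_V]^{\vir}}\tau_V\cdot\prod_\kappa n_\kappa .
\]
Collapsing each cap to an outer vertex turns $\Gamma$ into a diagram. Summing over all $\Gamma$ with the same diagram gives \eqref{eq:diagram}.
\end{proof}

\subsection{Rational curves in $X_0$ and their deformations to $X$}
The series $c(v)$ involve components of $\fY$ produced by resolution of singularities, so we do not compute them from the definition. Instead we test Theorem \ref{thm:deg} on a curve whose deformations can be listed.

In this subsection, $\Delta=(v_1,\dots,v_d)$ is a family of edge points with sum zero which contains every edge point. Such families exist because $0$ is an interior point of $P$. Define $\varphi\colon\bP^1\to X_0$ by
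\[
\varphi(\zeta)=p\cdot\prod_i(\zeta-\zeta_i)^{v_i},
\]
with general $p\in T$ and general $\zeta_i\in\bC$. We call the points $\varphi(\zeta_i)$ the \emph{ends}.

The map $\varphi$ is an embedding. Indeed, by varying three $\zeta_i$ with independent $v_i$, we see that identifying two given points of $\varphi^{-1}(T)$, or killing the derivative at one, is a condition of codimension three. At an end, $\varphi$ is transverse to a toric divisor or pulls back the function $z$ of \eqref{eq:chart} to a local parameter. Two ends in the same orbit are separated by a nontrivial character of that orbit, because the $\zeta_i$ are general.

Let $C$ be the image and $\widetilde C\subset Y$ its strict transform. The torus action generates the tangent bundle of $Y$ at a general point of $\widetilde C$. So $\widetilde C$ is unobstructed, and it moves in a family of dimension $-K_Y\cdot\widetilde C=d$.

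\begin{lem}\label{lem:sheets}
After a base change and a small translation of $C$, an analytic neighborhood $\Omega$ of $[C]$ in the relative Chow variety of $\fX\to B$ is a union of $m(\Delta)$ sheets. Each sheet is parameterized by a manifold which is smooth over $B$ of relative dimension $d$. The sheets have the same fiber $\Omega_0$ over $0$. Over $t\ne0$ they are disjoint, and consist of smooth rational curves with unobstructed deformations.
\end{lem}
\begin{proof}
Consider an end whose vector is the $j$-th point of an edge of length $k$, with $0<j<k$. Let $s$ be the coordinate on the factor $\bC^*$ of \eqref{eq:chart}. Near this end, $\fX$ is a deformation of an $A_{k-1}$ singularity with parameters $(s,t)$. So it has the form
\[
xy=z^k+\sum_{i<k}b_i(s,t)z^i,\qquad b_i(s,0)=0 .
\]
The discriminant of the right hand side is not identically zero, by Sard's theorem for the function $s$ on the manifold $X_t$. Away from a discrete set of values of $s$, it is therefore a unit times a power of $t$. We translate $C$ to avoid these values. After a base change, the equation near the end becomes
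\[
xy=\prod_{i=1}^k(z-r_i(s,t)),
\]
where the $r_i$ are holomorphic, vanish at $t=0$, and are distinct for $t\neq0$.

For $I\subset\{1,\dots,k\}$ with $|I|=j$, consider the following standard chart of a simultaneous resolution. It has coordinates $(\eta,z,s,t)$ with $\eta\neq0$, and
\[
x=\eta\prod_{i\in I}(z-r_i),\qquad y=\eta^{-1}\prod_{i\notin I}(z-r_i).
\]
It is smooth over $B$. Its fiber over $t\ne0$ is an open subset of $X_t$, and its central fiber is a neighborhood in $Y$ of the end of $\widetilde C$.

Choose one subset $I$ at each such end. There are $m(\Delta)$ choices. Gluing the chosen charts to a thin neighborhood in $\fX$ of the rest of $C$, we get a smooth family of complex threefolds whose central fiber is a neighborhood of $\widetilde C$ in $Y$. Since $\widetilde C$ is unobstructed, its deformations in this family form a manifold, smooth over $B$ of relative dimension $d$. This gives the sheets.

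Conversely, a cycle close to the smooth reduced curve $C$ is a smooth rational curve. Near an end as above, it is a graph over a fixed disk in the $z$-plane. By Rouch\'e's theorem, each $z-r_i$ has one simple zero on this disk, and $x$ has $j$ zeros. If $t\neq0$, the $k$ zeros of the $z-r_i$ are distinct. So there is exactly one $I$ for which $\eta$ is holomorphic and nowhere zero on the disk. If $t=0$, every $I$ has this property. By the maximum principle, the lifted curve is close to $\widetilde C$. Hence the curve lies on exactly one sheet if $t\ne0$, and on all of them if $t=0$.
\end{proof}

\begin{prop}\label{prop:binomial}
We have $\prod_{i\,:\,v_i\in\cV}c(v_i)=m(\Delta)$.
\end{prop}
\begin{proof}
Apply Theorem \ref{thm:deg} without marked points, push forward to the Chow variety of $X_0$, and sum over the genus with weights $u^{2g}$. We get an identity of $d$-dimensional classes. The open subset $\Omega_0$ has dimension $d$, so we can compare the coefficients of $[\Omega_0]$.

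By Pandharipande's theorem \cite{Pa}, a smooth unobstructed rational curve of anticanonical degree $d$ in a threefold contributes to the invariants of all genera with the factor
\[
R=\Bigl(\frac{\sin(u/2)}{u/2}\Bigr)^{d-2}.
\]
So by Lemma \ref{lem:sheets}, the coefficient coming from the general fiber is $m(\Delta)R$.

Next consider a rigid curve and a glued map with image cycle $C$. The argument is the same for the other members of $\Omega_0$. Exactly one inner vertex $V$ carries $\widetilde C$. Any other inner vertex would be contracted by $\pi$. It would also have an edge, and so would have positive degree on the exceptional divisor of the blow-up $\pi$, whose support is $D$. This is impossible, since the negative of that divisor is $\pi$-ample.

The image of $V$ in $Y$ is $\widetilde C+\sum F_i$, where $F_i$ is an effective cycle over the $i$-th end. Fix $i$ with $v_i\in\cV$, and let $\sigma$ be the smallest cone of $X_0$ containing $v_i$. For a ray generator $w\in\sigma$ of $Y$, let $\mu_w$ be the part of $D_w\cdot(\widetilde C+F_i)$ lying over this end. Principal divisors have degree zero on $F_i$, so
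\[
\sum_w\mu_ww=v_i .
\]
If $D_w\subset D$, then $\mu_w$ is a sum of contact orders. Otherwise $D_w$ meets the fiber of $\pi$ over the end in a single point. In both cases $\mu_w\geq0$. Since $\theta(v_i)=1\le\theta(w)$, we get $\mu_{v_i}=1$, and all other $\mu_w$ vanish. So $F_i$ is numerically trivial, and hence zero.

Thus $V$ has one edge for each $v_i\in\cV$, of slope $v_i$. The ends are distinct points of $X_0$, so these edges lead to distinct caps. By the projection formula, the coefficient of $[\Omega_0]$ is $R'\prod c(v_i)$, where $R'$ is the coefficient of the family of $\widetilde C$ in the logarithmic virtual classes of $(Y,D)$.

It remains to see that $R'=R$. Make the same comparison for the family $\cW_1$ in the proof of Lemma \ref{lem:model}, using the Chow variety of $Y$. The general fiber is $Y$ and gives $R$. Each cap is now a fiber of a $\bP^1$-bundle, relative to one section. It contributes $1$ in genus zero. It contributes $0$ in higher genus, because its normal bundle is trivial of rank two and $\lambda_g^2=0$. So $R'=R$.
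\end{proof}

\subsection{Counting invariants via toric Fano degeneration}
We can now prove the main results.

\begin{thm}\label{thm:general}
Let $X$ be a Fano threefold with a toric Fano degeneration satisfying Assumption 1, and let $U$ and $(Y,D)$ be as in Section 2. There are symmetric weights $c(v_1,\dots,v_q)\in\bC[[u]]$, for $v_i\in\cV$, such that \eqref{eq:diagram} holds for all $\beta$ and $\tau$, and
\begin{enumerate}
\item $c(v)=m(v)$ if $v$ is an edge point;
\item for $q\geq2$, $c(v_1,\dots,v_q)=0$ unless all $v_i$ are interior points of one facet of $P$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:diagram} and Lemma \ref{lem:cap}, we only have to arrange (1). For an edge point $v$, put $\chi(v)=c(v)/m(v)$ if $v\in\cV$. If $v\notin\cV$, then $v$ is a vertex, so $m(v)=1$, and we put $\chi(v)=1$.

By Proposition \ref{prop:binomial}, each $\chi(v)$ is a unit, and $\prod_{v\in\Delta}\chi(v)=1$ for every family $\Delta$ considered there. Every integral relation among edge points is the difference of two such families. So $\chi$ defines a homomorphism on the subgroup generated by the edge points. It extends to $N\to\bC[[u]]^\times$, since the target is divisible.

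Divide $c(v_1,\dots,v_q)$ by $\chi(v_1+\dots+v_q)$. Then (1) holds. If an inner vertex $V$ has a nonzero invariant, the sum of $\Delta_V$ is an integral combination of ray generators $w$ with $D_w\not\subset D$. So $\chi$ equals $1$ on this sum, and \eqref{eq:diagram} is unchanged.
\end{proof}

\begin{thm}\label{thm:cdv}
Under Assumption 2, for all $\beta$ and $\tau$,
\[
\langle\tau\rangle^X_\beta=\sum_\Delta\frac{m(\Delta)}{|\Aut\Delta|}\,\langle\tau\mid\Delta\rangle^Y_\beta ,
\]
where $\Delta$ runs over the finite unordered families of elements of $\cV$.
\end{thm}
\begin{proof}
All elements of $\cV$ are edge points, and only univalent outer vertices contribute to \eqref{eq:diagram}. Such a diagram has a single inner vertex, since it is connected.
\end{proof}

A family $\Delta$ of edge points with sum zero prescribes intersection numbers with all toric divisors of $Y$. So it determines a class in $H_2(Y,\bZ)$. Let $[\Delta]\in H_2(X_0,\bZ)$ be its image, which has anticanonical degree $|\Delta|$.

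\begin{thm}\label{thm:tropical}
Let $X$ be a Fano threefold with a toric Fano degeneration satisfying Assumption 2, and let $-K_{X_0}\cdot\beta=2l>0$. Then the Gromov-Witten invariants of $X$ with $l$ point conditions are given by
\[
\sum_{g\geq0}\sum_{\beta'\mapsto\beta}I_{g,l,\beta'}(pt,\dots,pt)\,u^{2g-2+2l}
=\sum_{[\Delta]=\beta}\frac{m(\Delta)}{|\Aut\Delta|}\,N_{trop}(\Delta).
\]
\end{thm}
\begin{proof}
Take $U=T$ in Theorem \ref{thm:cdv}. By Proposition \ref{prop:trop}, we have $N_{trop}(\Delta)=u^{2l-2}\langle pt,\dots,pt\mid\Delta\rangle^Y_{[\Delta]}$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $U=T$, the genus zero descendants of points on the right hand side of Theorem \ref{thm:cdv} are also tropical counts, by \cite{MaR}.
\item Suppose that $H_2(X,\bZ)\to H_2(X_0,\bZ)$ is injective, and let $U$ be the smooth locus. By the hard Lefschetz theorem, $H^4(X,\bQ)$ is spanned by complete intersection curves in $X_0$, and these can be taken inside $U$. Together with the divisor axiom, Theorem \ref{thm:cdv} then reduces all primary invariants of $X$ with even classes to those of a toric pair. The latter are determined in \cite{MR2}.
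\end{enumerate}
\end{rem}

\section{Examples}
By Galkin's classification \cite{G1}, the first two threefolds below have no toric Fano degeneration with a small resolution.

For $\Delta=(v,-v)$ we have $N_{trop}(\Delta)=1$. For $\Delta=(v_1,\dots,v_4)$ we have
\begin{equation}\label{eq:det}
N_{trop}(\Delta)=|\det(v_1,v_2,v_3)|\,u^2+O(u^4).
\end{equation}
Indeed, the rational curves with $\varphi(\infty)=1$ are $\varphi(\zeta)=\prod(\zeta-\zeta_i)^{v_i}$, and the value $\varphi(0)$ defines a homomorphism $(\bC^*)^4/\bC^*\to T$ of this degree.

\subsection{Cubic threefold}\label{subsec:cubic}
A smooth cubic in $\bP^4$ degenerates to
\[
X_0=\{x_0x_1x_2=x_3^2x_4\}.
\]
Here
\[
N=\{n\in\bZ^5\mid n_0+n_1+n_2=2n_3+n_4\}/\bZ(1,1,1,1,1).
\]
The toric boundary is $\{x_3x_4=0\}$, so $\theta(n)=n_3+n_4$ when $\min n_i=0$. The nonzero lattice points of $P$ are
\[
a_i=e_i+e_4,\qquad b_{ij}=e_i+e_j+e_3\qquad(0\le i\le j\le2).
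\]
The $a_i$ and $b_{ii}$ are the vertices. For $i\ne j$, the point $b_{ij}$ is the midpoint of an edge and has weight $2$. So Theorem \ref{thm:tropical} gives the point invariants of all degrees and genera from these nine vectors.

There are three opposite pairs, such as $(a_0,b_{12})$. They give the $3\cdot2=6$ lines through a point. The quadruples with sum zero which span $N_{\bR}$ are $(a_0,a_1,b_{01},b_{22})$ and its two images under permutations of the indices. Each has weight $2$ and determinant $1$. So there are $6$ conics through two points, as is classically known.

\subsection{Quartic double solid}
We take
\[
X_0=\{y^2=x_0x_1x_2x_3\}\subset\bP(1,1,1,1,2).
\]
In a suitable basis, $P$ has the vertices
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\]
Its other nonzero lattice points are the midpoints $\pm e_i$ of the edges, of weight $2$. We find $3\cdot2^2=12$ lines through a point.

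For two points there are two kinds of spanning quadruples. The first is $((1,1,1),-e_1,-e_2,-e_3)$ and its three images under the symmetries of $P$, of weight $8$ and determinant $1$. The second consists of the four vertices, of weight $1$ and determinant $4$. So the genus zero invariant is $4\cdot 8+4=36$.

This case also illustrates the higher genus terms. Put $s=2\sin(u/2)$. The rational curves of the first kind contribute $32s^2$. The one of the second kind has a bounded edge of weight two, and contributes $4\sin^2u=4s^2-s^4$. Replacing that edge by two edges of weight one gives a curve of genus one with two four-valent vertices. By rule (b) it contributes $\frac12\cdot4s^4$. These terms add up to $36s^2+s^4$. This is the contribution expected from \cite{Pa} for $36$ conics and the elliptic curve lying over the line through the images of the two points.

\subsection{Counterexamples}\label{subsec:counter}
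We show that the hypotheses of Theorem \ref{thm:tropical} cannot be dropped, even in genus zero.

\subsubsection{Worse singularities}
The cubic also degenerates to the cone $\{x_0x_1x_2=x_3^3\}\subset\bP^4$. It is Gorenstein, but it does not satisfy Assumption 2. As in Subsection \ref{subsec:cubic}, the nonzero lattice points of $P$ are $e_4$ and the points with $(n_3,n_4)=(1,0)$.

A tropical conic through two general points must have four unbounded edges, whose slopes lie on $\partial P$ and span $N_{\bR}$. Applying the linear function $n_4-n_3$ to their sum, we see that two of the slopes equal $e_4$. So they lie in a plane. The tropical count is thus $0$ for every choice of weights on the unbounded edges, while the invariant is $6$. In particular, the terms with $q\geq2$ in Theorem \ref{thm:general} do occur.

\subsubsection{Curve conditions}
Let $F_3$ be the manifold of pairs (point, line through it) in $\bP^2$. Let $l_1$ and $l_2$ be the classes of the curves obtained by fixing the point and the line, respectively. Two points lie on one line, so
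\[
I_{0,2,l_2}(l_1^\vee,l_1^\vee)=1 .
\]
In the nodal degeneration of \cite[Section 4.1]{N}, the class $l_1$ is represented by torically transverse curves of direction $(1,0,0)$. The tropical curves of class $l_2$ are the lines of direction $(0,1,0)$. None of them meets two general lines of direction $(1,0,0)$, so the tropical count is $0$. The missing curve lies in a toric divisor. It is included in Theorem \ref{thm:cdv} when $U$ is the smooth locus.

\subsubsection{Higher dimensions}
For $n\geq4$, let $X=X_0$ be the toric Fano $n$-fold $\bP(\mathcal O\oplus\mathcal O(3))\to\bP^{n-1}$. Let $f$ be a fiber and $\ell$ a line in the negative section $E$, and put $\beta=\ell+2f$. Since $E\cdot\beta=-1$, there are no tropical curves of class $\beta$.

A component of a curve of class $\beta$ which is not contained in $E$ has nonnegative degree on $E$, so it is a fiber. Hence the only curve of class $\beta$ through two general points is the chain formed by their fibers and a line in $E$. It lies in a surface $\mathbb F_3$. Its normal bundle is an extension of the pull-back of $\mathcal O_\ell(1)^{\oplus(n-2)}$ by a line bundle of degrees $(1,-1,1)$. So no nonzero section vanishes at both points. As $-K_X\cdot\beta=n+1$, the expected dimension is zero, and $I_{0,2,\beta}(pt,pt)=1$.

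The formula can also fail for a homogeneous space and a class which contains tropical curves. On $Gr(3,6)$ there is one rational cubic through three general points, and $I_{0,3,3}(pt,pt,pt)=1$ \cite{BKT}. The Gelfand-Cetlin degeneration has a small resolution \cite{NNU}. In a basis $e_{ij}$ of $\bZ^9$, $1\le i,j\le3$, its ray generators are
\[
e_{11},\qquad e_{i+1,j}-e_{ij},\qquad e_{i,j+1}-e_{ij},\qquad -e_{33}.
\]
A rational tropical curve in $\bR^n$ with $e$ unbounded edges can pass through three general points only if $e+n-3\geq3(n-1)$, that is, $e\geq2n$. A cubic has anticanonical degree $18$. So it must have $18$ unbounded edges, whose slopes are ray generators.

A family of generators with sum zero is a flow through the $3\times3$ grid, and hence a sum of paths with six arrows each. So exactly three slopes equal $e_{11}$. Projecting along $e_{11}$, we get a rational curve in $\bR^8$ with $15<16$ unbounded edges through three general points. This is impossible, and the tropical count is $0$.

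In the examples with curve conditions and in higher dimensions, the step of \cite{N} which fails is the dimension count in Lemma 3.19 there. It is used to exclude reducible curves and curves contained in the toric boundary.

\end{document}
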